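\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmzero}{Theorem 0}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\GT}{GT}
\newcommand{\la}{\lambda}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\setminus}

\title{Poset polytopes and pipe dreams for orthogonal flag varieties:\\ type D and arbitrary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
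We construct type D analogs of marked chain-order polytopes, solving a problem raised by Makedonskyi and Makhlin. They interpolate between the Berenstein--Zelevinsky polytope and a polytope given by Dyck path inequalities. For every dominant weight each of them yields a toric degeneration, a PBW-monomial basis and a Newton--Okounkov body. This completes the pipe dream theory in the classical types. The method does not require a split torus. With a second family of polytopes it gives explicit toric degenerations, defined over the ground field, for the flag variety of any nondegenerate quadratic form in characteristic other than 2.
\end{abstract}

\section{Introduction}

The Gelfand--Tsetlin (GT) polytope and the Feigin--Fourier--Littelmann--Vinberg (FFLV) polytope of~\cite{FFL1} are the order and chain polytopes of one marked poset (\cite{ABS}, extending~\cite{St}). Between them lie the marked chain-order polytopes (MCOPs) of Fang and Fourier~\cite{FF,FFLP}, one for each subset $O$ of the poset. Fujita~\cite{Fu} showed that all of these give toric degenerations of type A flag varieties. Makhlin~\cite{M2} then realized the degenerations by initial ideals, using the pipe dream of $O$. Makedonskyi and Makhlin carried this approach over to type C in~\cite{MM1,MM2} and to type B in~\cite{MM2}.

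Type D remained open. As pointed out in the introduction of~\cite{MM2}, even a candidate family of polytopes was missing. One source of difficulty is that type D patterns have entries of either sign, so they do not form a marked order polytope. Our solution is to take the poset $P$ of type $\mathrm C_{n-1}$ and to replace the coordinate at each maximal element by a maximum of two linear forms. These coordinates are only ever bounded from above, so the result is a convex polytope $\cQ_O(\la)$.

\begin{thmzero}[cf.\ Theorems~\ref{degen}, \ref{basis} and~\ref{NO}]
Let $O\subset P$ contain the marked and the maximal elements, and let $\la$ be an integral dominant $\fso_{2n}$-weight. An explicit linear image $\Pi_O(\la)$ of $\cQ_O(\la)$ has the following properties.
\begin{enumerate}
\item[(a)] Its toric variety is a flat degeneration of the highest-weight orbit $F_\la\subset\bP(V_\la)$. If $\la$ is a weight of $SO_{2n}$, its toric ideal is an initial ideal of the ideal of $F_\la$.
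\item[(b)] Its lattice points are the exponents of a basis of $V_\la$ given by monomials in root vectors.
\item[(c)] It is a Newton--Okounkov body of the flag variety.
\end{enumerate}
\end{thmzero}

In this way one obtains exactly $2^{(n-2)(n-3)}$ different families of bases (Proposition~\ref{count}). The proof expands Pl\"ucker coordinates one row at a time. The pipes single out a class of index sets, which we call pure, for which the expansion has one dominant term. Purity is inherited from each row by the row above it.

This argument only needs a basis in which the Gram matrix is monomial. It therefore also applies to an orthogonal basis, which every quadratic form has. This leads to our second main result, Theorem~\ref{forms}. For every $O$ there is a weight vector on the Pl\"ucker variables which degenerates the variety of isotropic flags of \emph{any} nondegenerate quadratic form, over \emph{any} field of characteristic other than 2, to a form of a toric variety. The weight vector depends neither on the form nor on the field. The form may be anisotropic, in which case no Borel subgroup is defined over the field.

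Other toric degenerations and monomial bases in type D are known. They come from string polytopes~\cite{L,Ca}, from cluster seeds (see~\cite{CKKP}), from Gornitskii's essential signatures~\cite{Go} and from branching rules~\cite{MY}. We take the pipe rule and the shape of the linear map $\xi$ from~\cite{M2,MM2}. Passing from finitely many weights to all weights by counting Minkowski sums is the method of~\cite{FFL2,Go}. For quadratic forms, the closest works known to us are~\cite{HMM}, where contractions along chains of subgroups are studied over $\bC$, and~\cite{EM}, which gives Gr\"obner bases for orthogonal Grassmannians in orthonormal coordinates. Other ways of putting signs on poset polytopes appear in~\cite{OT,BH}.

Two limitations should be stated. We do not treat the exceptional types. Also, our Dyck path polytope is a counterpart of the type B polytope in~\cite{M1}: its basis is in general not compatible with the PBW filtration.

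\section{Type D}

The lemmas of this section are stated in the generality needed for Section~\ref{secforms}.

\subsection{Poset polytopes}

For $L\ge3$ let $P_L=\{(i,j):1\le i\le j\le L-i\}$, ordered componentwise by $\preceq$. The elements with first coordinate $i$ form \emph{row} $i$, which is read from left to right as $j$ grows. Put $m=\lfloor (L-1)/2\rfloor$. Rows $1,\dots,m$ have at least two elements. Row $m+1$ has one element if $L$ is even and is empty otherwise. Let $A$ be the set of \emph{marked} elements $(i,i)$, and let $E$ be the set of maximal elements $p_i=(i,L-i)$.

Write integral dominant $\fso_N$-weights as $\la=(\la_1,\dots,\la_{\lfloor N/2\rfloor})$ in the standard coordinates. Either all $\la_i$ lie in $\bZ$, in which case we call $\la$ an \emph{integer weight}, or all lie in $\frac12+\bZ$. Let $\GT_N(\la)$ be the set of $t\in(\la_1+\bZ)^{P_N}$ with $t_{i,i}=\la_i$ and $t_p\ge|t_q|$ whenever $p\prec q$. By the theorem of Gelfand and Tsetlin (\cite{GT}, see also~\cite{Mo}), the irreducible complex representation $V_\la$ satisfies
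\begin{equation}\label{GT}
\dim V_\la=|\GT_N(\la)|.
\end{equation}

For an integer $s\ge1$ let $\phi_s(c)$ be the sign of $c$ if $|c|\ge s$, and $0$ otherwise. This function is odd and nondecreasing, so it commutes with maxima and absolute values. Also $\sum_s\phi_s(c)=c$ for $c\in\bZ$. Hence, for an integer weight $\la$, every $t\in\GT_N(\la)$ is the sum of its \emph{layers} $\phi_s(t)\in\GT_N(\phi_s(\la))$, $1\le s\le\la_1$.

Now let $P=P_L$ and fix $O$ with $A\cup E\subset O\subset P$. The chain-order cone $\cC_O$ consists of all $x\in\bR_{\ge0}^P$ such that
\begin{equation}\label{chain}
x_{q_1}+\dots+x_{q_l}+x_{p'}\le x_p
\end{equation}
for every chain $p\prec q_1\prec\dots\prec q_l\prec p'$ with $l\ge0$, $p,p'\in O$ and $q_1,\dots,q_l\notin O$. The transfer map $\tau:\bR^P\to\bR^P$ is given by
\[\tau(t)_p=t_p\ \text{ for }p\in O,\qquad \tau(t)_p=t_p-\max_{q\succ p}t_q\ \text{ for }p\notin O.\]
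For an order ideal $J$ it sends the indicator vector $\one_J$ to $\one_{M_O(J)}$, where $M_O(J)=(J\cap O)\cup\max J$. We recall the following fact from~\cite{St,FFLP}.

\begin{lem}\label{transfer}
The map $\tau$ restricts to a bijection $\cC_P\to\cC_O$.
\end{lem}
\begin{proof}
The equation $\tau(t)=x$ has a unique solution, found by descending from the maximal elements. If $t\in\cC_P$, then $x\ge0$ and~\eqref{chain} follows by telescoping. Conversely, let $x\in\cC_O$. Then $t\ge0$, and $t_p\ge t_q$ for $p\notin O$, $q\succ p$. Start at any $q$ and repeatedly pass to a larger element attaining the maximum, until $O$ is reached. This writes $t_q$ as the left-hand side of~\eqref{chain} for a chain beginning at $q$. Hence $t_q\le x_p=t_p$ for $p\in O$, $p\prec q$.
\end{proof}

In type $\mathrm D_n$, $n\ge2$, we take $P=P_{2n-1}$, so that $m=n-1$.

\begin{definition}
Let $\la$ be an integral dominant $\fso_{2n}$-weight. For $x\in\bR^{P\bs E}$ and $y=(y_i^+,y_i^-)_{1\le i\le n-1}$ set
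\[\eta_i=\la_n+\sum_{l=i}^{n-1}(y_l^+-y_l^-),\qquad \mu_i=\max(y_i^++\eta_{i+1},\ y_i^--\eta_{i+1}),\]
and extend $x$ to $\hat x\in\bR^P$ by $\hat x_{p_i}=\mu_i$. The \emph{type D poset polytope} $\cQ_O(\la)$ consists of all $(x,y)$ with $x_{i,i}=\la_i$, $y\ge0$ and $\hat x\in\cC_O$. A point is a \emph{lattice point} if $x_p\in\la_1+\bZ$ for $p\in O\bs E$ and all other coordinates are integers.
\end{definition}

The condition $\mu_i\ge0$ is automatic, because $2\mu_i\ge y_i^++y_i^-$. Apart from this, $\mu_i$ occurs only on left-hand sides of~\eqref{chain}. Thus $\cQ_O(\la)$ is a convex polytope, cut out by inequalities that are linear in $(\la,x,y)$. In particular $\cQ_O(c\la)=c\,\cQ_O(\la)$ for positive integers $c$.

\begin{proposition}\label{points}
There is a bijection $\gamma$ from $\GT_{2n}(\la)$ onto the set of lattice points of $\cQ_O(\la)$. For an integer weight it satisfies $\gamma(t)=\sum_s\gamma(\phi_s(t))$.
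\end{proposition}
\begin{proof}
The poset $P_{2n}$ is obtained from $P$ by adding the elements $(i,2n-i)$, $1\le i\le n$. Denote the entry of $t$ at $(i,2n-i)$ by $\eta_i$, so that $\eta_n=\la_n$. The conditions on $t$ say that $t|_P\in\cC_P$ and $t_{p_i}\ge\max(|\eta_i|,|\eta_{i+1}|)$. Define $\gamma(t)=(x,y)$ by $x=\tau(t|_P)|_{P\bs E}$ and
\begin{equation}\label{y}
y_i^+=t_{p_i}-\max(\eta_{i+1},-\eta_i),\qquad y_i^-=t_{p_i}-\max(\eta_i,-\eta_{i+1}).
\end{equation}
Equations~\eqref{y} are equivalent to $y_i^+-y_i^-=\eta_i-\eta_{i+1}$ together with $\mu_i=t_{p_i}$. Moreover $y_i^\pm\ge0$ is equivalent to $t_{p_i}\ge\max(|\eta_i|,|\eta_{i+1}|)$. Lemma~\ref{transfer} now gives the bijection, and the integrality conditions clearly correspond. The last claim holds because $\phi_s$ commutes with maxima and with negation.
\end{proof}

For $O=P$, use the coordinates $\eta_i$ and $w_i=y_i^++\eta_{i+1}$. Then $y\ge0$ reads $w_i\ge\max(\eta_i,\eta_{i+1})$, and $\mu_i=\max(w_i,w_i-\eta_i-\eta_{i+1})$. These are the type D patterns of~\cite{BZ,L}.

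For $O=A\cup E$, the inequalities bound the sum of $x$ along a Dyck path, that is, a chain of elements outside $O$. The bound is $\la_i-\la_l$ for a path between $(i,i)$ and $(l,l)$, and $\la_i-\mu_l$ for a path between $(i,i)$ and $p_l$.

\subsection{Pipe dreams}

Let $P=P_L$ be arbitrary again. For $i\le m$ let $p_i'$ be the second element of $O$ in row $i$, counting from the right. Define a map $\rho$ from row $i+1$ to row $i$ as follows. If $(i,j)\notin O$, then $\rho(i+1,j)=(i,j)$. Otherwise $\rho(i+1,j)$ is the nearest element of $O$ to the left of $(i,j)$. This is a bijection onto row $i$ with $p_i$ and $p'_i$ removed.

Hence $P$ splits into \emph{pipes} $p,\rho(p),\rho^2(p),\dots$, each starting at some $p_i$ or $p_i'$ and ending in row 1. They record the courses of the pipes in the pipe dream of $O$, as in~\cite{MM1}.

\begin{definition}
A \emph{labeling} consists of the following data.
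\begin{itemize}
\item A finite alphabet $S_0$ with an involution $a\mapsto\bar a$.
\item Subsets $S_0\supset S_1\supset\dots\supset S_m$ stable under the involution, such that each $\pi_i=S_{i-1}\bs S_i$ has two elements.
\item Nonempty stable subsets $K_i\subset S_i$, $0\le i\le m$, called \emph{cores}.
\item A map $r:P\to S_0$ which is constant on pipes and maps row $i+1$ bijectively onto $S_i\bs K_i$ for $0\le i\le m$.
\end{itemize}
The \emph{type D labeling} has $S_i=\{\pm(i+1),\dots,\pm n\}$, $\bar a=-a$, $K_i=\{\pm n\}$, $r(p_i)=-i$ and $r(p_i')=i$.
\end{definition}

Here is the type D labeling for $n=4$ and $O=A\cup E\cup\{(1,3),(2,4)\}$. The elements of $O$ are boxed.
\[
\begin{array}{cccccc}
\boxed{3}&-3&\boxed{1}&2&-2&\boxed{-1}\\[3pt]
&\boxed{-3}&3&\boxed{2}&\boxed{-2}&\\[3pt]
&&\boxed{3}&\boxed{-3}&&
\end{array}
\]

Fix a labeling and an order ideal $J$ contained in the first $m$ rows. Call row $i$ \emph{full} if it lies in $J$, and \emph{partial} if it meets $J$ but is not full. If row $i$ meets $J$, let $c_i$ be the rightmost element of $M_O(J)$ in this row. For $0\le i\le m$ put
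\[T_i=K_i\cup\{r(p): p\text{ in row }i+1,\ p\notin J\}\subset S_i.\]

\begin{lem}\label{pipes}
Let row $i$ be partial and put $b=r(c_i)$. Then $b\in\pi_i\cup T_i$ and $T_{i-1}\subset(\pi_i\cup T_i)\bs\{b\}$.
\end{lem}
\begin{proof}
Let $(i,j')$ and $(i+1,j)$ be the rightmost elements of $J$ in their rows, with $j=i$ if row $i+1$ misses $J$. Then $j\le j'$. Let $o$ be the rightmost element of $O$ in row $i$ whose column is at most $j$, and put
\[U=\{o\}\cup\{(i,l)\in P:l>j\}.\]
By the definition of $\rho$, the set $U$ consists of $p_i$, $p'_i$ and the elements $\rho(i+1,l)$ with $l>j$. The sets $K_{i-1}\cup\{r(p_i),r(p_i')\}$ and $\pi_i\cup K_i$ coincide, since both are the complement of $S_i\bs K_i$ in $S_{i-1}$. Therefore $K_{i-1}\sqcup r(U)=\pi_i\cup T_i$.

If $j'>j$, then $c_i=(i,j')$. If $j'=j$, then $c_i=o$. In both cases $c_i\in U$, and the elements of row $i$ outside $J$ lie in $U\bs\{c_i\}$. Since $r$ is injective on row $i$, both claims follow.
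\end{proof}

For $p=(i,j)\in P\bs E$ define a linear form on $\bR^P$ by
\[d_p(x)=x_p\ \text{ if }p\notin O,\qquad d_p(x)=x_p-x_{i,j+1}-\dots-x_{i,j^+}\ \text{ if }p\in O,\]
where $(i,j^+)$ is the next element of $O$ in the row. Row $i$ of $M_O(J)$ consists of $c_i$ and the elements of $O$ to its left. Hence
\begin{equation}\label{d}
d_p(\one_{M_O(J)})=1\ \text{ if $p$ is one of the $c_i$},\qquad d_p(\one_{M_O(J)})=0\ \text{ otherwise.}
\end{equation}

Let $\Phi=\{(i,a):1\le i\le m,\ a\in S_i\}$. In type D define a linear map $\xi$ with values in $\bR^\Phi$ by
\[\xi(x,y)_{i,\pm n}=y_i^\pm,\qquad \xi(x,y)_{i,r(p)}=d_p(x)\quad\text{for $p\ne p_i,p_i'$ in row $i$.}\]
These forms $d_p$ do not involve the coordinates in $E$. Given $x_{i,i}=\la_i$, one recovers row $i$ of $x$ from them from left to right, by additions and subtractions only. So $\xi$ identifies the affine space $\{x_{i,i}=\la_i\}$ with $\bR^\Phi$, and its lattice points with $\bZ^\Phi$. Put
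\[\Pi_O(\la)=\xi(\cQ_O(\la)),\qquad\Gamma_O(\la)=\Pi_O(\la)\cap\bZ^\Phi.\]
By~\eqref{GT} and Proposition~\ref{points} we have $|\Gamma_O(\la)|=\dim V_\la$.

\subsection{Initial parts of Pl\"ucker coordinates}\label{secplucker}

Fix a labeling and a field of characteristic other than 2. Consider a space with basis $\{e_a\}_{a\in S_0}$ and a symmetric bilinear form such that $(e_a,e_b)\ne0$ exactly when $b=\bar a$. Let $W_i$ be the span of the $e_a$ with $a\in S_i$. Suppose that the plane spanned by the $e_a$ with $a\in\pi_i$ has a basis of isotropic vectors $g_i,h_i$ with $(g_i,h_i)=1$. In type D the field is $\bC$, $(e_a,e_{-a})=1$, $g_i=e_i$ and $h_i=e_{-i}$.

For $(i,a)\in\Phi$ let $z_{i,a}$ be a variable, and define $f_{i,a}\in\fso(W_0)$ by $f_{i,a}(v)=(h_i,v)e_a-(e_a,v)h_i$. In type D these are the negative root vectors. For fixed $i$ they commute. Put
\[u_i=\sum_{a\in S_i}z_{i,a}e_a,\qquad G_i=\exp\sum_{a\in S_i}z_{i,a}f_{i,a}.\]
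The exponential series stops after the quadratic term. Applying $G_1\cdots G_m$ to the flag spanned by $g_1,\dots,g_m$ parametrizes an open cell of the variety of isotropic flags.

For $k\le m$ set $\Omega_{k+1}=1$ and $\Omega_i=G_i(g_i\wedge\Omega_{i+1})$ for $i\le k$. Then $\Omega_1=G_1\cdots G_m(g_1\wedge\dots\wedge g_k)$. In type D we also allow $k=n$, starting the recursion from $\Omega_n=e_n$ or $\Omega_n=e_{-n}$. For $I\subset S_{i-1}$ let $D^i_I$ be the coefficient in $\Omega_i$ of the basis multivector $e_I$. The polynomials $D_I=D_I^1$ are the Pl\"ucker coordinates on the cell.

Write $u=u_i$ and $\Omega=\Omega_{i+1}$. Let $\iota_u$ be contraction with $(u,\cdot)$ and let $\sigma_u$ be the reflection in $u$, so that $(u,u)\sigma_u\Omega=(u,u)\Omega-2u\wedge\iota_u\Omega$. We have $G_ig_i=g_i+u-\frac12(u,u)h_i$ and $G_i\Omega=\Omega-h_i\wedge\iota_u\Omega$. Multiplying these gives
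\begin{equation}\label{row}
\Omega_i=g_i\wedge\Omega+u\wedge\Omega-g_i\wedge h_i\wedge\iota_u\Omega-\tfrac12\,h_i\wedge(u,u)\sigma_u\Omega.
\end{equation}
In particular $D^i_I$ has degree at most 2 in the variables of each row, and total degree at most $2m$.

We now assign weights to the variables. The \emph{core variables} $z_{i,a}$, $a\in K_i$, get weight 0. List the others by decreasing $i$, and for fixed $i$ in the order in which the letters $a$ occur in row $i+1$ from right to left. The $s$th variable of the list gets weight $(2m+1)^s$. The \emph{initial part} $\initial\Theta$ of a polynomial is the sum of its terms of \emph{least} weight. For a finite-dimensional space $R$ of polynomials, $\initial R$ is the span of the initial parts of its elements, and $\dim\initial R=\dim R$.

Let $T$ be $K_i$ or one of the sets $T_i$. Write $\Theta\equiv_T\Psi$ if the polynomial $\Theta$ turns into $\Psi$ when all $z_{i,a}$ with $a\in S_i\bs T$ are set to zero. Each of these variables is heavier than any monomial of degree at most $2m$ in the variables $z_{i,a}$, $a\in T$, and $z_{l,a}$, $l>i$. So for a linear combination $\Theta$ of the $D^i_I$,
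\begin{equation}\label{dom}
\Theta\equiv_T\Psi\ne0\quad\text{implies}\quad\initial\Theta=\initial\Psi.
\end{equation}

\begin{definition}
A set $I\subset S_i$ is \emph{$T_i$-pure} if $I\cap T_i=\varnothing$ or $I\supset\overline{T_i}$.
\end{definition}

The two cases exclude each other, because $T_i\cap\overline{T_i}\supset K_i$. The next lemma is the main step in both of our constructions.

\begin{lem}\label{step}
Let row $i$ be partial with $b=r(c_i)\in T_i$, and let $I\subset S_i$ be $T_i$-pure. Put
\[I'=I\cup\{b\}\ \text{ if }I\cap T_i=\varnothing,\qquad I'=\pi_i\cup(I\bs\{\bar b\})\ \text{ if }I\supset\overline{T_i}.\]
Then $I'$ is $T_{i-1}$-pure, and $D^i_{I'}\equiv_{T_i}C\,z_{i,b}D_I^{i+1}$ for a nonzero constant $C$.
\end{lem}
\begin{proof}
In the first case $I'$ is disjoint from $(\pi_i\cup T_i)\bs\{b\}$. In the second case it contains the image of this set under the involution. Purity now follows from Lemma~\ref{pipes}.

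In the first case only the term $u\wedge\Omega$ of~\eqref{row} contributes, so
\[D^i_{I'}=\sum_{a\in I\cup\{b\}}\pm z_{i,a}D^{i+1}_{I'\bs\{a\}}.\]
In the second case only the term with $\iota_u\Omega$ contributes. Then $D^i_{I'}$ is a combination with nonzero coefficients of the products $z_{i,a}D^{i+1}_{(I\bs\{\bar b\})\cup\{\bar a\}}$, where $a=b$ or $\bar a\notin I$. In either sum $b$ is the only index $a$ lying in $T_i$.
\end{proof}

We return to type D. Put $\varpi_k=(1^k,0^{n-k})$ for $1\le k\le n-1$ and $\varpi_n^\pm=(1^{n-1},\pm1)$. These are the weights of the layers.

\begin{proposition}\label{key}
Let $\varpi$ be $\varpi_k$ or $\varpi_n^\pm$, where in the latter case $k=n$ and $\Omega_n=e_{\pm n}$. For every $d\in\Gamma_O(\varpi)$ the monomial $z^d$ is the initial part of a linear combination of the $D_I$ with $|I|=k$.
\end{proposition}
\begin{proof}
Write $d=\xi(\gamma(t))$ and put $k'=\min(k,n-1)$. Then $t|_P=\one_J$ for an order ideal $J$ meeting exactly $k'$ rows. All $\eta_i$ lie in $\{0,\pm1\}$, and $\eta_i=\eta_{i+1}=0$ unless row $i$ is full. By~\eqref{y} and~\eqref{d} we have $z^d=\zeta_1\cdots\zeta_{k'}$, where
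\begin{equation}\label{zeta}
\zeta_i=\begin{cases}
z_{i,r(c_i)}&\text{if row $i$ is partial and }c_i\ne p_i',\\
1&\text{if row $i$ is partial and }c_i=p_i',\\
z_{i,n}^{y_i^+}z_{i,-n}^{y_i^-}&\text{if row $i$ is full.}
\end{cases}
\end{equation}

Put $\kappa(I)=|I\cap\{n\}|-|I\cap\{-n\}|$. By descending induction on $i$ we construct a combination $\Theta_i$ of the $D_I^i$ with three properties:
\begin{itemize}
\item $\initial\Theta_i$ is a nonzero multiple of $\zeta_i\cdots\zeta_{k'}$;
\item all sets $I$ used have $\kappa(I)=\eta_i$;
\item if $\eta_i=0$, all sets $I$ used are $T_{i-1}$-pure.
\end{itemize}
We start with $\Theta_{k'+1}=1$, using $I=\varnothing$ if $k<n$ and the singleton given by $\Omega_n$ if $k=n$.

Suppose row $i$ is partial, so that $\eta_i=\eta_{i+1}=0$. If $c_i\ne p_i'$, then $r(c_i)\in T_i\bs K_i$ by Lemma~\ref{pipes}. Replace each $D^{i+1}_I$ in $\Theta_{i+1}$ by $C^{-1}D^i_{I'}$ from Lemma~\ref{step} and apply~\eqref{dom}. If $c_i=p_i'$, replace each $D_I^{i+1}$ by $\pm D^i_{I\cup\{i\}}$, which equals it by~\eqref{row}. In this case Lemma~\ref{pipes} gives $T_{i-1}\subset T_i\cup\{-i\}$, so $I\cup\{i\}$ is $T_{i-1}$-pure.

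Suppose row $i$ is full. Then $T_{i-1}=\{\pm n\}$, and the third property follows from the second. Write $\eta=\eta_{i+1}$ and $\Theta_{i+1}=\alpha(\Omega)$, where the linear functional $\alpha$ vanishes on all $e_I$ with $\kappa(I)\ne\eta$. Up to the symmetry $n\leftrightarrow-n$ there are three cases. In each we read off $\zeta_i$ from~\eqref{y}.

\emph{Case $\eta_i=\eta\ne0$.} Here $\zeta_i=1$, and we again pass from $I$ to $I\cup\{i\}$.

\emph{Case $\eta_i=-\eta$.} Here $\zeta_i=z_{i,n}^{1-\eta}z_{i,-n}^{1+\eta}$. Let $\sigma$ be the reflection in $e_n+e_{-n}$ and put $\Theta_i=(u,u)\,\alpha(\sigma\sigma_u\Omega)$. By~\eqref{row} this is a combination of the $D^i_I$ with $\kappa(I)=-\eta$. For $u=z_{i,n}e_n+z_{i,-n}e_{-n}$ the operator $\sigma\sigma_u$ multiplies $e_I$ by $(z_{i,-n}/z_{i,n})^{\kappa(I)}$. Hence $\Theta_i\equiv_{K_i}2\zeta_i\Theta_{i+1}$, and~\eqref{dom} applies.

\emph{Case $\eta_i=\eta+1$.} Here $\zeta_i=z_{i,n}$. Put
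\[\Theta_i=\alpha\big(\iota_{e_{-n}}(u\wedge\Omega)+e_{-n}\wedge\iota_u\Omega\big).\]
By~\eqref{row} this is a combination of the $D^i_I$ with $\kappa(I)=\eta+1$. The operator applied to $\Omega$ is linear in $u$. It vanishes for $u=e_{-n}$, since this vector is isotropic. For $u=e_n$ it multiplies $e_I$ by $1-\kappa(I)$. Hence $\Theta_i\equiv_{K_i}(1-\eta)z_{i,n}\Theta_{i+1}$. As $\eta\ne1$, we may apply~\eqref{dom}.
\end{proof}

\subsection{Toric degenerations}

Let $v_\la\in V_\la$ be a highest-weight vector, and let $R_\la$ be the space of polynomials $\alpha(G_1\cdots G_mv_\la)$, $\alpha\in V_\la^*$. It has dimension $\dim V_\la$. The embedding $V_{\la+\mu}\subset V_\la\otimes V_\mu$ gives $R_\la R_\mu=R_{\la+\mu}$. The ring $\bigoplus_{c\ge0}R_{c\la}$ is the homogeneous coordinate ring of $F_\la\subset\bP(V_\la)$.

\begin{thm}\label{main}
For every integral dominant $\fso_{2n}$-weight $\la$, the space $\initial R_\la$ is spanned by the monomials $z^d$ with $d\in\Gamma_O(\la)$.
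\end{thm}
\begin{proof}
Both spaces have dimension $\dim V_\la$, so one inclusion suffices.

Let $\la$ be an integer weight and $d\in\Gamma_O(\la)$. By Proposition~\ref{points}, $d=\sum_sd_s$ with $d_s\in\Gamma_O(\phi_s(\la))$. The space $R_{\phi_s(\la)}$ is spanned by the corresponding $D_I$, so $z^{d_s}$ is the initial part of one of its elements by Proposition~\ref{key}. The product of these elements lies in $R_\la$ and has initial part $z^d$.

Let $\la$ be arbitrary and $\Theta\in R_\la$. Then $2\la$ is an integer weight and $(\initial\Theta)^2\in\initial R_{2\la}$. So the Newton polytope of $(\initial\Theta)^2$ lies in $\Pi_O(2\la)=2\Pi_O(\la)$. Hence the Newton polytope of $\initial\Theta$ lies in $\Pi_O(\la)$, which is the opposite inclusion.
\end{proof}

To pass to ideals we use a standard fact on sagbi bases (cf.~\cite{CHV}).

\begin{lem}\label{sagbi}
Let $\Theta_1,\dots,\Theta_l$ be nonzero polynomials in the $z_{i,a}$. Attach to each $\Theta_j$ one of several new variables, denoted $s_{k(j)}$. Let $\cI$ and $\cI_0$ be the kernels of $X_j\mapsto s_{k(j)}\Theta_j$ and $X_j\mapsto s_{k(j)}\initial\Theta_j$. Give $X_j$ the weight of $\initial\Theta_j$. If in every multidegree the codimension of $\cI_0$ is at least that of $\cI$, then $\initial\cI=\cI_0$.
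\end{lem}
\begin{proof}
Taking the terms of least weight in a relation shows that $\initial\cI\subset\cI_0$. The ideals $\cI$ and $\initial\cI$ have the same Hilbert function.
\end{proof}

\begin{thm}\label{degen}
The normal toric variety of $\Pi_O(\la)$ is a flat degeneration of $F_\la$. If $\la$ is an integer weight, then $\Pi_O(\la)$ is a normal lattice polytope. Its toric ideal is then an initial ideal of the ideal of $F_\la\subset\bP(V_\la)$, with respect to a suitable basis of $V_\la^*$.
\end{thm}
\begin{proof}
By Theorem~\ref{main}, the initial algebra of $\bigoplus_cR_{c\la}$ is the Ehrhart ring of the rational polytope $\Pi_O(\la)$. It is finitely generated, so the Rees algebra of the weight filtration gives the flat family (\cite{CHV}).

Let $\la$ be an integer weight. We have $\phi_s(c\la)=\phi_{\lceil s/c\rceil}(\la)$. Decompose a point of $\Gamma_O(c\la)$ into layers and group them by the residue of $s$ modulo $c$. This writes the point as a sum of $c$ points of $\Gamma_O(\la)$. Thus the Ehrhart ring is generated in degree one. Finally, choose a basis $\{\Theta_d\}$ of $R_\la$ with $\initial\Theta_d=z^d$ and apply Lemma~\ref{sagbi}.
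\end{proof}

\subsection{PBW-monomial bases}

For $d\in\bZ_{\ge0}^\Phi$ let $f^d=\prod f_{i,a}^{d_{i,a}}$, with $i$ increasing from left to right.

\begin{thm}\label{basis}
The vectors $f^dv_\la$, $d\in\Gamma_O(\la)$, are a basis of $V_\la$ consisting of weight vectors.
\end{thm}
\begin{proof}
We have $G_1\cdots G_mv_\la=\sum_dz^df^dv_\la/d!$, where $d!=\prod d_{i,a}!$. By Theorem~\ref{main}, for each $d\in\Gamma_O(\la)$ there is $\alpha_d\in V_\la^*$ whose polynomial has initial part $z^d$. If $\Gamma_O(\la)$ is ordered by the weight of $z^d$, the matrix $(\alpha_d(f^{d'}v_\la))$ is triangular with nonzero diagonal. Its size is $\dim V_\la$.
\end{proof}

\begin{proposition}\label{count}
As $O$ varies, there are exactly $2^{(n-2)(n-3)}$ different families $(\Gamma_O(\la))_\la$.
\end{proposition}
\begin{proof}
The weights of the variables do not depend on the first row of $O$. By Theorem~\ref{main} neither does the family. The other rows contain $(n-2)(n-3)$ elements outside $A\cup E$, so it remains to recover these rows of $O$ from the family.

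Let $1\le i\le n-2$ and $a=r(i+1,j)\ne-(i+1)$. Consider the points of $\Gamma_O(\varpi_{i+1})$ with $\zeta_{i+1}=z_{i+1,a}$, where this is read as $1$ for $a=i+1$. Since $\eta_{i+2}=0$, a full row $i+1$ would contribute a core variable. By~\eqref{zeta}, these points therefore come exactly from the ideals whose last row ends at $(i+1,j)$. For such ideals $c_i$ takes every value in the set $U$ from the proof of Lemma~\ref{pipes}. So the non-core variables occurring as $\zeta_i$ are the $z_{i,b}$ with $b$ to the right of $a$ in row $i+1$.

This determines the labels in rows $2,\dots,n-1$, and hence $\rho$ between these rows. An element $(i,j)\notin A\cup E$ lies in $O$ exactly when $\rho(i+1,j)\ne(i,j)$.
\end{proof}

\subsection{Newton--Okounkov bodies}

The open cell identifies the function field of the complete flag variety $F$ with $\bC(z_{i,a})$. Order monomials by weight, breaking ties lexicographically. Let $\nu$ be the valuation sending a polynomial to the exponent of its least monomial.

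Let $\cL_\la$ be the line bundle with $H^0(F,\cL_\la)=V_\la^*$, and let $\theta$ be the weight section dual to $v_\la$. The associated Newton--Okounkov body is the closed convex hull of the points $\nu(\psi/\theta^c)/c$, where $c\ge1$ and $\psi$ is a nonzero section of $\cL_\la^{\otimes c}$.

\begin{thm}\label{NO}
The Newton--Okounkov body of $(\cL_\la,\theta,\nu)$ equals $\Pi_O(\la)$.
\end{thm}
\begin{proof}
The functions $\psi/\theta^c$ are the nonzero elements of $R_{c\la}$. By Theorem~\ref{main} their values are the lattice points of $c\,\Pi_O(\la)$, and $\Pi_O(\la)$ is a rational polytope.
\end{proof}

\section{Arbitrary quadratic forms}\label{secforms}

\subsection{Signed poset polytopes}

Let $N\ge3$ have either parity. In this section $P=P_N$, $m=\lfloor(N-1)/2\rfloor$ and $A\cup E\subset O\subset P$. We consider the $\fso_N$-weights $\la$ that are nonnegative integer combinations of $\varpi_k=(1^k,0,\dots,0)$, $1\le k\le m$. Recall that $\dim V_{\varpi_k}=\binom Nk$.

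\begin{definition}
For $x\in\bR^P$ let $\hat x$ be obtained by replacing $x_p$ with $|x_p|$ for all $p\in E$. The \emph{signed poset polytope} $\cQ_O^\pm(\la)$ consists of all $x$ with $x_{i,i}=\la_i$ and $\hat x\in\cC_O$.
\end{definition}

It is convex for the same reason as $\cQ_O(\la)$. For $O=P$ it is the classical orthogonal GT polytope.

\begin{proposition}\label{signedpoints}
The polytope $\cQ_O^\pm(\la)$ has $\dim V_\la$ integer points. Each is a sum of integer points of the polytopes $\cQ_O^\pm(\phi_s(\la))$, one for each $s$. The integer points of $\cQ_O^\pm(\varpi_k)$ are the vectors $\one_{M_O(J)}$ with arbitrary signs at the elements of $J\cap E$, where $J$ meets exactly $k$ rows.
\end{proposition}
\begin{proof}
Given $t\in\GT_N(\la)$, apply $\tau$ to $(|t_p|)_{p\in P}$ and then restore the signs on $E$. By Lemma~\ref{transfer} this is a bijection onto the set of integer points. It is additive on layers, because $\phi_s$ commutes with maxima and absolute values. For $\la=\varpi_k$ the vector $(|t_p|)$ is the indicator of an order ideal.
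\end{proof}

\subsection{Pipe dreams in an orthogonal basis}

We use the labeling with trivial involution and
\[S_i=\{2i+1,\dots,N\},\qquad K_i=\{2i+1\},\qquad r(p_i)=2i,\qquad r(p_i')=2i+1.\]
Define $\xi:\bR^P\to\bR^\Phi$ by $\xi(x)_{i,r(p)}=d_p(x)$ for $p\ne p_i$ in row $i$. As before, $\xi$ is injective once the marked coordinates are fixed. For an integer point $x\in\cQ_O^\pm(\varpi_k)$ with ideal $J$, formula~\eqref{d} and the definition of $d_{p_i'}$ give
\begin{equation}\label{signedmon}
z^{\xi(x)}=\prod_{\text{row $i$ partial}}z_{i,r(c_i)}\prod_{\text{row $i$ full}}z_{i,2i+1}^{1-x_{p_i}}.
\end{equation}
The second product has weight 0. So the weight of this monomial depends only on $J$, and we denote it by $w(J)$.

We also attach subsets of $\{1,\dots,N\}$ to $J$. Start with $I=\varnothing$ and go through the rows $i=k,\dots,1$.
\begin{itemize}
\item If row $i$ is full, add either $2i-1$ or $2i$ to $I$.
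\item If row $i$ is partial, put $b=r(c_i)$. If $b\notin I$, add $b$. If $b\in I$, replace $b$ by the pair $2i-1,2i$.
\end{itemize}
After row $i$ is processed, the set is $T_{i-1}$-pure. For a full row this holds because $T_{i-1}$ is a singleton. For a partial row we have $b\notin\pi_i$, so $b\in T_i$ by Lemma~\ref{pipes}, and the step is the map $I\mapsto I'$ of Lemma~\ref{step}. Proposition~\ref{signedkey} below shows that every $k$-subset $I$ arises from exactly one $J$. We put $w_I=w(J)$. These integers depend only on $N$ and $O$.

\subsection{Toric degenerations}

Let $\Bbbk$ be a field of characteristic other than 2, and let $\mathsf q$ be a nondegenerate quadratic form on $\Bbbk^N$. Choose any orthogonal basis $e_1,\dots,e_N$ and put $\delta_a=(e_a,e_a)$. Let
\[F_{\mathsf q}\subset\bP(\wedge^1\Bbbk^N)\times\dots\times\bP(\wedge^m\Bbbk^N)\]
be the variety of isotropic flags of dimensions $1,\dots,m$. It is a $\Bbbk$-form of the complete flag variety of $SO_N$. Let $\cI_{\mathsf q}\subset\Bbbk[X_I]$ be its multihomogeneous ideal in the Pl\"ucker variables.

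Let $\Bbbk'$ be obtained from $\Bbbk$ by adjoining $\sqrt{-\delta_{2i-1}\delta_{2i}}$ for $i\le m$. The vectors $g_i,h_i$ exist over $\Bbbk'$, so Subsection~\ref{secplucker} applies over this field.

\begin{proposition}\label{signedkey}
Let $k\le m$. Every $k$-subset $I$ arises from exactly one ideal $J$ and one sequence of choices. The polynomial $\initial D_I$ has weight $w(J)$. The $\initial D_I$ with $|I|=k$ span the same space as the monomials $z^{\xi(x)}$, $x\in\cQ_O^\pm(\varpi_k)\cap\bZ^P$.
\end{proposition}
\begin{proof}
We follow the initial parts through the procedure. By Lemma~\ref{step} and~\eqref{dom}, a partial row multiplies the initial part by a nonzero multiple of $z_{i,r(c_i)}$.

Let row $i$ be full and $a\in\pi_i$. Write $g_{i,a}$ and $h_{i,a}$ for the coordinates of $g_i$ and $h_i$ at $e_a$. If $u$ is a multiple of $e_{2i+1}$, then $\sigma_ue_I=\pm e_I$. So~\eqref{row} gives
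\[D^i_{I\cup\{a\}}\equiv_{K_i}\big(g_{i,a}\pm\tfrac12\delta_{2i+1}h_{i,a}z_{i,2i+1}^2\big)D_I^{i+1},\]
with a sign depending only on $I$. Since $g_i$ and $h_i$ are independent, the two factors obtained for $a\in\pi_i$ span the same space as $1$ and $z_{i,2i+1}^2$.

Thus, if $J$ has $l$ full rows, its $2^l$ sequences of choices give initial parts that span the same space as the $2^l$ monomials~\eqref{signedmon}. As $J$ and the signs vary, these monomials are distinct. By Proposition~\ref{signedpoints} there are $\binom Nk$ of them. Hence the $\binom Nk$ initial parts obtained are linearly independent. The resulting sets $I$ are therefore distinct and exhaust the $k$-subsets.
\end{proof}

\begin{thm}\label{forms}
Give $X_I$ the weight $w_I$. After extension of scalars to $\Bbbk'$, the algebra $\Bbbk[X_I]/\initial\cI_{\mathsf q}$ becomes isomorphic to the semigroup algebra of
\[\{(\la,x):x\in\cQ_O^\pm(\la)\cap\bZ^P\}.\]
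In particular $\initial\cI_{\mathsf q}$ is prime. There is a flat family over $\mathbb A^1_\Bbbk$ which is trivial with fiber $F_{\mathsf q}$ away from $0$. Its fiber over $0$ is a $\Bbbk$-form of the normal toric variety of $\cQ_O^\pm(\varpi_1+\dots+\varpi_m)$.
\end{thm}
\begin{proof}
The formation of $\cI_{\mathsf q}$ and of its initial ideal commutes with field extension, so we may work over $\Bbbk'$. Then $\cI_{\mathsf q}$ is the kernel of $X_I\mapsto s_{|I|}D_I$, because the cell is dense. Its codimension in multidegree $\la$ is at most $\dim H^0(F_{\mathsf q},\cL_\la)$. In any characteristic this dimension equals $\dim V_\la$, by Kempf vanishing and the Weyl character formula (\cite[II.4--II.5]{J}).

By Proposition~\ref{signedkey}, the elements $s_{|I|}\initial D_I$ generate the same algebra as the monomials $s_kz^{\xi(x)}$, $x\in\cQ_O^\pm(\varpi_k)\cap\bZ^P$. By Proposition~\ref{signedpoints} and convexity, this is the semigroup algebra in the statement. Its component of multidegree $\la$ has dimension $\dim V_\la$. Lemma~\ref{sagbi} now gives the isomorphism.

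The family is the Gr\"obner family of $\cI_{\mathsf q}$ for the weights $w_I$, which is defined over $\Bbbk$. Over $\Bbbk'$ its special fiber is the Proj of the Ehrhart ring of $\cQ_O^\pm(\varpi_1+\dots+\varpi_m)$.
\end{proof}

Restricting to multiples of a weight $\la$ gives the same statement for partial flags of isotropic subspaces of dimension at most $m$. For example, take $\la=\varpi_1$. The variables of weight 0 are $X_1,X_2,X_3$, so the quadric $\sum\delta_aX_a^2=0$ degenerates to the cone $\delta_1X_1^2+\delta_2X_2^2+\delta_3X_3^2=0$. Its base is a conic that may have no $\Bbbk$-point, so the toric limit need not be split.

\begin{thebibliography}{99}\small
\bibitem{ABS} F.~Ardila, T.~Bliem, D.~Salazar, Gelfand--Tsetlin polytopes and Feigin--Fourier--Littelmann--Vinberg polytopes as marked poset polytopes, \emph{J. Combin. Theory Ser. A} 118 (2011).
\bibitem{BH} M.~Beck, M.~Hlavacek, Signed poset polytopes, arXiv:2311.04409.
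\bibitem{BZ} A.~Berenstein, A.~Zelevinsky, Tensor product multiplicities and convex polytopes in partition space, \emph{J. Geom. Phys.} 5 (1988).
\bibitem{Ca} P.~Caldero, Toric degenerations of Schubert varieties, \emph{Transform. Groups} 7 (2002).
\bibitem{CKKP} Y.~Cho, M.~Kim, Y.~Kim, E.~Park, Newton--Okounkov bodies of partial flag varieties via cluster algebras, arXiv:2606.08570.
\bibitem{CHV} A.~Conca, J.~Herzog, G.~Valla, Sagbi bases with applications to blow-up algebras, \emph{J. Reine Angew. Math.} 474 (1996).
\bibitem{EM} Y.~El Maazouz, Y.~Mandelshtam, The positive orthogonal Grassmannian, arXiv:2412.14091.
\bibitem{FF} X.~Fang, G.~Fourier, Marked chain-order polytopes, \emph{European J. Combin.} 58 (2016).
\bibitem{FFLP} X.~Fang, G.~Fourier, J.-P.~Litza, C.~Pegel, A continuous family of marked poset polytopes, \emph{SIAM J. Discrete Math.} 34 (2020).
\bibitem{FFL1} E.~Feigin, G.~Fourier, P.~Littelmann, PBW filtration and bases for irreducible modules in type $A_n$, \emph{Transform. Groups} 16 (2011).
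\bibitem{FFL2} E.~Feigin, G.~Fourier, P.~Littelmann, Favourable modules: filtrations, polytopes, Newton--Okounkov bodies and flat degenerations, \emph{Transform. Groups} 22 (2017).
\bibitem{Fu} N.~Fujita, Newton--Okounkov polytopes of flag varieties and marked chain-order polytopes, \emph{Trans. Amer. Math. Soc. Ser. B} 10 (2023).
\bibitem{GT} I.~Gelfand, M.~Tsetlin, Finite-dimensional representations of groups of orthogonal matrices, \emph{Dokl. Akad. Nauk SSSR} 71 (1950).
\bibitem{Go} A.~Gornitskii, Essential signatures and monomial bases for $B_n$ and $D_n$, arXiv:1611.07381.
\bibitem{HMM} J.~Hilgert, C.~Manon, J.~Martens, Contraction of Hamiltonian $K$-spaces, \emph{Int. Math. Res. Not.} (2017).
\bibitem{J} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem{L} P.~Littelmann, Cones, crystals, and patterns, \emph{Transform. Groups} 3 (1998).
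\bibitem{MM1} I.~Makedonskyi, I.~Makhlin, Poset polytopes and pipe dreams: toric degenerations and beyond, extended abstract, 2024.
\bibitem{MM2} I.~Makedonskyi, I.~Makhlin, Poset polytopes and pipe dreams: types C and B, arXiv:2402.16207.
\bibitem{M1} I.~Makhlin, FFLV-type monomial bases for type B, \emph{Algebr. Comb.} 2 (2019).
\bibitem{M2} I.~Makhlin, Chain-order polytopes: toric degenerations, Young tableaux and monomial bases, arXiv:2211.03499.
\bibitem{Mo} A.~Molev, Gelfand--Tsetlin bases for classical Lie algebras, arXiv:math/0211289.
\bibitem{MY} A.~Molev, O.~Yakimova, Monomial bases and branching rules, arXiv:1812.03698.
\bibitem{OT} H.~Ohsugi, A.~Tsuchiya, Enriched chain polytopes, arXiv:1812.02097.
\bibitem{St} R.~Stanley, Two poset polytopes, \emph{Discrete Comput. Geom.} 1 (1986).
\end{thebibliography}

\end{document}
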